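\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Toric Sasakian manifolds without cscS metrics]{Toric Sasakian manifolds without constant scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{cor}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\begin{abstract}
In every dimension $2n+1\geq 5$ we construct simply connected toric Sasakian manifolds for which no Reeb field, rational or irrational, is K-semistable. They admit no Sasakian metric of constant scalar curvature, so the existence theorem of Futaki-Ono-Wang does not extend to general toric cones. In contrast, we show that every toric Sasakian manifold has a Reeb field which is uniformly K-stable in the relative sense.
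\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler class need not contain a metric of constant scalar curvature, even on a toric manifold. Donaldson \cite{D} found a polarized toric surface which is K-unstable although its Futaki character vanishes. Sasakian geometry offers a freedom that K\"ahler geometry lacks. The cone over a Sasakian manifold is an affine variety, its polarization is the Reeb field, and the Reeb field can be moved in an open convex cone. One may hope that a good choice removes every obstruction to a constant scalar curvature Sasakian (cscS) metric.

For general cones this is false, as Boyer-van Coevering \cite{BvC} showed with links of hypersurface singularities. For toric cones, however, the known results are positive. When the cone is Calabi-Yau, Futaki-Ono-Wang \cite{FOW} proved that the volume minimizing Reeb field of Martelli-Sparks-Yau \cite{MSY} carries a Sasaki-Einstein metric. Without the Calabi-Yau condition, Legendre \cite{Leg} proved that there is always a Reeb field with vanishing Futaki character, and that every toric Sasakian $5$-manifold whose moment cone has four facets admits a cscS metric. Boyer-Huang-Legendre \cite{BHL} extended the first of these statements beyond the toric case; see \cite{BHLT} for a survey of problems about the Reeb cone. These results leave open whether every toric Sasakian manifold admits a cscS metric for some Reeb field. Donaldson's example does not decide this, since it concerns a single Reeb field.

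We answer the question in the negative. The following is a consequence of Theorem~\ref{main thm} below.

\begin{cor}\label{main cor}
For each $n\geq 2$ there are infinitely many compact, simply connected toric Sasakian manifolds of dimension $2n+1$ such that no element of the Reeb cone is the Reeb field of a cscS metric. For $n=2$, such structures exist on $\#k(S^2\times S^3)$ for all sufficiently large $k$.
\end{cor}

The metrics excluded here are not assumed to be torus invariant. The range of $n$ is optimal, since in dimension three the links are lens spaces. The manifolds $\#k(S^2\times S^3)$ also carry toric Sasaki-Einstein metrics \cite{CFO}, coming from other cones.

The difficulty is that all Reeb fields must be treated at once. Those with vanishing Futaki character are critical points of a non-convex function. There may be many of them, and they are usually irrational. We rely on the idea of Collins-Sz\'ekelyhidi \cite{CS} that Donaldson-Futaki invariants are Laurent coefficients of the index character, so that they are defined for irrational Reeb fields and depend continuously on the Reeb field. For toric cones these coefficients depend continuously on the cone as well, and they make sense for cones which are not polyhedral. We pass to the round cone. Its Lorentz symmetries confine the critical Reeb fields to a line, and a suitable boundary measure makes a single test function destabilize all of them. We then approximate the round cone by rational ones, and show that no new critical points appear near the boundary of the Reeb cone.

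It is natural to ask whether relative K-stability, which is the obstruction to extremal metrics, can also fail on the whole Reeb cone. For toric cones it cannot.

\begin{thm}\label{rel thm}
Every compact toric Sasakian manifold has a rational Reeb field which is uniformly relatively K-stable, in the sense of Definition~\ref{rel def}.
\end{thm}

On smooth toric varieties this condition yields an extremal metric, by the work of Chen-Cheng \cite{CC} and He \cite{He}. The same is expected for Sasakian manifolds; see \cite{ACL} and the recent preprint arXiv:2610.10216 for work on this correspondence. We do not prove that implication, and Theorem~\ref{rel thm} is a statement about stability only.

Section 2 reviews toric Sasakian manifolds and K-semistability. In Section 3 we compute Donaldson-Futaki invariants from the index character. Section 4 treats the round cone, and Section 5 contains the approximation argument and the main theorem. In Section 6 we deduce Corollary~\ref{main cor} and prove Theorem~\ref{rel thm}.

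\section{Background}

\subsection{Toric Sasakian manifolds}

Let $N$ be a lattice of rank $n+1$ with dual $M$, and let $T$ be the corresponding torus. Let $C\subset M_\R$ be a strictly convex rational polyhedral cone of dimension $n+1$, with primitive inward normals $\ell_1,\dots,\ell_d\in N$. The variety $Y=\operatorname{Spec}\C[C\cap M]$ is smooth away from its vertex exactly when, for each edge of $C$, the normals of the facets containing that edge form part of a basis of $N$. Such a cone is called \emph{good}.

The link $S$ of $Y$ is then a toric Sasakian manifold, and all compact toric Sasakian manifolds arise in this way \cite{BG,Ler1}. The Reeb cone consists of the $\xi\in N_\R$ which are positive on $C\setminus\{0\}$. By Lerman \cite{Ler2},
\begin{equation}\label{homotopy}
\pi_1(S)=N\big/\textstyle\sum_i\Z\ell_i,\qquad \pi_2(S)\cong\Z^{d-n-1}.
\end{equation}

Choose linear coordinates $(x_0,x)$ on $M_\R$ with $x_0>0$ on $C\setminus\{0\}$, and put $P=C\cap\{x_0=1\}\subset\R^n$. We identify functions on $P$ with their extensions to $C$ which are homogeneous of degree one. Reeb fields are then the positive affine functions on $P$.

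A polytope together with a defining affine function $\ell_i$ for each facet is a \emph{labelled polytope}. Its boundary carries the measure $d\sigma$ which equals $|\nabla\ell_i|^{-1}$ times Euclidean area on the facet $\{\ell_i=0\}$. We normalize $dx_0\,dx$ to be the lattice measure. Any other normalization multiplies the functionals below by a positive constant.

\subsection{K-semistability}

A finitely generated, decreasing, multiplicative, $T$-invariant $\Z$-filtration of $\C[C\cap M]$ defines a $T$-equivariant test configuration for $Y$. The central fibre is the spectrum of the associated graded ring, and $\C^*$ acts with weight $j$ on the $j$-th graded piece. Let $w(\alpha)$ be the weight of the monomial with exponent $\alpha$. For any Reeb field $\xi$, the index character and the weight character have expansions
\begin{equation}\label{characters}
\begin{aligned}
\sum_{\alpha\in C\cap M}e^{-t\xi(\alpha)}&=\frac{a_0\,n!}{t^{n+1}}+\frac{a_1(n-1)!}{t^{n}}+O(t^{1-n}),\\
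\sum_{\alpha\in C\cap M}w(\alpha)e^{-t\xi(\alpha)}&=\frac{b_0(n+1)!}{t^{n+2}}+\frac{b_1\,n!}{t^{n+1}}+O(t^{-n}).
\end{aligned}
\end{equation}
The Donaldson-Futaki invariant is $\mathrm{Fut}=\frac{a_1}{a_0}b_0-b_1$. K-semistability of $(Y,\xi)$ requires, in particular, that $\mathrm{Fut}\geq0$ for all of these test configurations.

\begin{thm}[Collins-Sz\'ekelyhidi \cite{CS}]\label{CS thm}
If $Y$ is the cone over a cscS manifold with Reeb field $\xi$, rational or not, then $(Y,\xi)$ is K-semistable.
\end{thm}

\section{The Index Character of a Toric Cone}

For a labelled polytope $P$, a positive affine function $\xi$ and a continuous function $f$, set
\begin{equation}\label{F def}
\cF_\xi(f)=\int_{\partial P}\frac{f\,d\sigma}{\xi^{n+1}}-A\int_P\frac{f\,dx}{\xi^{n+2}},
\qquad A=\frac{\int_{\partial P}\xi^{-n}d\sigma}{\int_P\xi^{-n-1}dx}.
\end{equation}
This is Donaldson's functional \cite{D} for the slice $C\cap\{\xi=1\}$, written on the fixed slice $P$. Formulas of this kind appear in \cite{Leg,AC}. We include a derivation which covers irrational $\xi$.

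\begin{prop}\label{Fut prop}
Let $l\in N$, and let $f=l$ or $f=\max(l,0)$. There is a $T$-equivariant test configuration whose Donaldson-Futaki invariant is $\frac12\cF_\xi(f)$ for every Reeb field $\xi$.
\end{prop}

\begin{proof}
Filter $\C[C\cap M]$ by giving the monomial with exponent $\alpha$ the weight $w(\alpha)=-f(\alpha)$. This filtration is multiplicative because $f$ is subadditive. It is finitely generated by Gordan's lemma, applied to the cones $C\cap\{\pm l\geq 0\}$.

Let $K\subset C$ be a rational cone of full dimension, and subdivide it into unimodular cones. The relative interior of a unimodular cone with generators $u_1,\dots,u_j$ contributes
\[
\prod_{i=1}^j\frac1{e^{t\xi(u_i)}-1}=\frac{1}{t^j\prod_i\xi(u_i)}\Big(1-\frac t2\sum_i\xi(u_i)+O(t^2)\Big)
\]
to the index character of $K$. At order $t^{-n}$ the contributions of the interior walls cancel, and we get
\[
\sum_{\alpha\in K\cap M}e^{-t\xi(\alpha)}=\frac1{t^{n+1}}\int_Ke^{-\xi}+\frac1{2t^n}\int_{\partial K}e^{-\xi}+O(t^{1-n}),
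\]
with the lattice measures on $K$ and on its facets. The product formula shows that this expansion may be differentiated in $\xi$.

Take $K=C$ to compute $a_0,a_1$. To compute $b_0,b_1$, differentiate in the direction $l$, with $K=C$ or $K=C\cap\{l\geq0\}$ according to the form of $f$. The facet $\{l=0\}$ makes no contribution. Integrating over $x_0$ gives
\[
a_0=\int_P\frac{dx}{\xi^{n+1}},\quad a_1=\frac12\int_{\partial P}\frac{d\sigma}{\xi^{n}},\quad
b_0=-\int_P\frac{f\,dx}{\xi^{n+2}},\quad b_1=-\frac12\int_{\partial P}\frac{f\,d\sigma}{\xi^{n+1}}.
\]
The proposition follows.
\end{proof}

Write $x_1^\pm=\max(\pm x_1,0)$. When the coordinates are rational, Proposition~\ref{Fut prop} and linearity in $f$ show that every K-semistable Reeb field satisfies
\begin{equation}\label{star}
\cF_\xi(f)=0\ \text{ for all affine } f,\qquad \cF_\xi(x_1^+)\geq 0. \tag{$*$}
\end{equation}
We will find cones for which \eqref{star} has no solution.

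\section{The Donaldson-Futaki Invariant on the Round Cone}

Fix $n\geq2$. Let $B\subset\R^n$ be the closed unit ball, $\Sigma$ its boundary, and $d\theta$ the area measure on $\Sigma$. Given a positive continuous function $\rho$ on $\Sigma$, formula \eqref{F def} makes sense with $P=B$ and $d\sigma=\rho\,d\theta$. Up to scale, the positive affine functions on $B$ are $\xi=1-b\cdot x$ with $|b|<1$.

We will use the densities
\begin{equation}\label{rho def}
\rho=1+|x_1|+m\chi_\delta(x_1),\qquad \chi_\delta(s)=\delta^{-1}\max(1-|s|/\delta,\,0),
\end{equation}
where $m>0$ and $0<\delta\leq\frac12$. The last term is concentrated near the equator, and it will destabilize $b=0$. The term $|x_1|$ will destabilize all the other critical Reeb fields. The first step is to locate them.

\begin{lem}\label{axis}
Let $\rho$ be as in \eqref{rho def}. If $\cF_\xi$ vanishes on affine functions, then $b_2=\dots=b_n=0$.
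\end{lem}

\begin{proof}
Suppose not. After an orthogonal change of $x_2,\dots,x_n$ we may assume that $b=(b_1,b_2,0,\dots,0)$ with $b_2>0$. Put $l=b_2-x_2$, and consider the infinitesimal Lorentz boost $Z=e_2-x_2x$. It is tangent to $\Sigma$, and
\[
\operatorname{div}_{\R^n}Z=-(n+1)x_2,\qquad \operatorname{div}_\Sigma Z=-(n-1)x_2,
\]
\[
Z\xi=-l-x_2\xi,\qquad Zx_1=-x_1x_2.
\]
Thus $\operatorname{div}_{\R^n}(\xi^{-n-1}Z)=(n+1)l\xi^{-n-2}$, and so $\int_Bl\xi^{-n-2}dx=0$. On the sphere,
\[
\operatorname{div}_\Sigma(\rho\,\xi^{-n}Z)=nl\rho\,\xi^{-n-1}+x_2(\rho-x_1\rho')\xi^{-n},
\]
where $\rho'$ is the derivative of the Lipschitz function $\rho$ with respect to $x_1$. Hence
\[
\cF_\xi(l)=-\frac1n\int_\Sigma x_2(\rho-x_1\rho')\xi^{-n}d\theta.
\]
The function $\rho-x_1\rho'=1+m(\chi_\delta-x_1\chi_\delta')$ is positive and depends only on $x_1$. Since $b_2>0$, the function $\xi^{-n}$ is larger at a point with $x_2>0$ than at its reflection in $\{x_2=0\}$. Therefore $\cF_\xi(l)<0$, a contradiction.
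\end{proof}

From now on in this section $\xi=1-bx_1$ with $b\in(-1,1)$. Let $\Sigma_+=\Sigma\cap\{x_1>0\}$, and define
\[
W(b)=\int_{\Sigma_+}\frac{x_1\,d\theta}{(1-bx_1)^{n+1}},\qquad
d\nu_b=\frac{x_1\,d\theta}{W(b)(1-bx_1)^{n+1}},\qquad R(b)=\int_{\Sigma_+}\rho\,d\nu_b.
\]
The function $W$ is positive and increasing, and $\nu_b$ is a probability measure on $\Sigma_+$.

Since $x\cdot\nabla\xi=\xi-1$, the vector field $x_1\xi^{-n-1}x$ has divergence $(n+1)x_1\xi^{-n-2}$. Integrating over the upper half ball gives $W(b)=(n+1)\int_Bx_1^+\xi^{-n-2}dx$. As $\rho$ is even in $x_1$, we obtain
\begin{equation}\label{pm formula}
\cF_\xi(x_1^\pm)=W(\pm b)\Big(R(\pm b)-\frac{A}{n+1}\Big).
\end{equation}

\begin{lem}\label{choice}
The parameters $m$ and $\delta$ can be chosen so that $\cF_1(x_1^+)<0$, and $R(b)>R(-b)$ for all $0<b<1$.
\end{lem}

\begin{proof}
In this proof, constants depend only on $n$. Write $R=1+u+mv$, where $u(b)=\int x_1\,d\nu_b$ and $v(b)=\int\chi_\delta\,d\nu_b$. For a bounded function $g$,
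\[
\frac d{db}\int g\,d\nu_b=(n+1)\operatorname{Cov}_{\nu_b}\Big(g,\frac{x_1}{1-bx_1}\Big).
\]
The second argument is a strictly increasing function of $x_1$. Hence $u'>0$ on $(-1,1)$, and $u'\geq c_1>0$ on $[-\frac12,\frac12]$.

We have $\int_0^\delta s\chi_\delta(s)\,ds\leq\delta$. This gives $0\leq v\leq C_1\delta$ on $(-1,\frac12]$. By the covariance formula we also have $|v'|\leq C_1\delta$ on $[-\frac12,\frac12]$, after enlarging $C_1$. Finally, since $\int\chi_\delta\,ds=1$, the value $A_0$ of $A$ at $b=0$ satisfies $A_0=|B|^{-1}\int_\Sigma\rho\,d\theta\geq c_2m$, with $c_2>0$.

Choose $m$ so that $c_2m>3(n+1)$. Then choose $\delta$ so that $C_1m\delta<\min(c_1,1)$. We get $R(0)\leq3<A_0/(n+1)$, and so $\cF_1(x_1^+)<0$ by \eqref{pm formula}. On $[-\frac12,\frac12]$ we have $R'\geq c_1-C_1m\delta>0$. For $\frac12<b<1$,
\[
R(b)-R(-b)\geq u(\tfrac12)-u(-\tfrac12)-mv(-b)\geq c_1-C_1m\delta>0.\qedhere
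\]
\end{proof}

We fix this choice of $\rho$ for the rest of the paper.

\begin{prop}\label{ball prop}
No positive affine function on $(B,\rho\,d\theta)$ satisfies \eqref{star}.
\end{prop}

\begin{proof}
Suppose that $\xi$ satisfies \eqref{star}. By Lemma~\ref{axis} we may take $\xi=1-bx_1$, and $b\neq0$ by Lemma~\ref{choice}. Since $x_1^+-x_1^-$ is affine, $\cF_\xi(x_1^+)$ and $\cF_\xi(x_1^-)$ have a common value $\kappa\geq0$. By symmetry we may assume that $b>0$. Then \eqref{pm formula} gives
\[
R(b)-R(-b)=\frac\kappa{W(b)}-\frac\kappa{W(-b)}\leq0,
\]
which contradicts Lemma~\ref{choice}.
\end{proof}

\section{Polyhedral Approximations of the Round Cone}

We now transfer Proposition~\ref{ball prop} to polytopes. Continuity alone is not enough, because the set of Reeb fields is not compact.

\begin{defn}
Let $P$ be a labelled polytope. Let $\theta_i$ be the outward unit normal of its $i$-th facet, and let $\lambda_i=|\nabla\ell_i|^{-1}$. We say that $P$ is \emph{$\epsilon$-round} if
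\[
(1-\epsilon)B\subset P\subset(1+\epsilon)B,\qquad |\lambda_i-\rho(\theta_i)|\leq\epsilon\ \text{ for all } i.
\]
\end{defn}

\begin{prop}\label{approx prop}
There is an $\epsilon>0$ such that no positive affine function on an $\epsilon$-round labelled polytope satisfies \eqref{star}.
\end{prop}

\begin{proof}
Otherwise there are $\epsilon_j$-round polytopes $P_j$, with $\epsilon_j\to0$, and solutions $\xi_j=1-b_j\cdot x$ of \eqref{star}. Passing to a subsequence, $b_j\to b$ with $|b|\leq1$.

On a facet $\{\theta_i\cdot x=h_i\}$ of $P_j$ we have $|h_i-1|\leq\epsilon_j$, and
\[
|\theta_i-x|^2=1+|x|^2-2h_i\leq4\epsilon_j+\epsilon_j^2.
\]
Let $d\sigma^0$ be the measure equal to $h_i$ times Euclidean area on this facet. Then, uniformly on $\partial P_j$,
\begin{equation}\label{density}
d\sigma=\big(\rho(x/|x|)+o(1)\big)\,d\sigma^0.
\end{equation}
Radial projection identifies $d\sigma^0$ with $r_j^n\,d\theta$, where $r_j\to1$ is the radial function of $P_j$. It follows that $d\sigma$ converges weakly to $\rho\,d\theta$.

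If $|b|<1$, then all the integrals in \eqref{star} converge, and $1-b\cdot x$ satisfies \eqref{star} on the ball. This contradicts Proposition~\ref{ball prop}.

Suppose that $|b|=1$, and put $I_q=\int_{P_j}\xi_j^{-q}dx$. Since $\int_B(1-b\cdot x)^{-n-1}dx=\infty$, Fatou's lemma gives $I_{n+1}\to\infty$. By H\"older's inequality,
\[
I_{n+2}/I_{n+1}\geq(I_{n+1}/|P_j|)^{1/(n+1)}\to\infty.
\]
Following the use of the radial field by Zhou-Zhu \cite{ZZ}, we apply the divergence theorem to $\xi_j^{-q}x$. For $q=n$ and $q=n+1$ this yields
\[
\int_{\partial P_j}\xi_j^{-n}d\sigma^0=nI_{n+1},\qquad
\int_{\partial P_j}\xi_j^{-n-1}d\sigma^0=(n+1)I_{n+2}-I_{n+1}.
\]
Both integrals tend to infinity. On the other hand, the $\xi_j$ are uniformly bounded below on $P_j$ outside any given neighborhood of the point $b$, once $j$ is large. By \eqref{density}, replacing $d\sigma^0$ with $d\sigma$ therefore multiplies each integral by $\rho(b)+o(1)$. Substituting in \eqref{F def},
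\[
\cF_{\xi_j}(1)=\big((n+1)\rho(b)-n\rho(b)+o(1)\big)I_{n+2}>0
\]
for large $j$. This contradicts \eqref{star}.
\end{proof}

It remains to realize $\epsilon$-round polytopes by good cones. We use Seifert bundles with pairwise coprime multiplicities, a device familiar from the work of Koll\'ar \cite{K}.

\begin{lem}\label{good lem}
Let $Q$ be a Delzant polytope with $d$ facets, and suppose that $(1-\frac\epsilon2)B\subset Q\subset(1+\frac\epsilon2)B$. Then there is a good cone in $\R^{n+1}$, for the standard lattice, with $d$ facets and with the following properties. Its slice $P$ is $\epsilon$-round after all the labels are multiplied by one positive constant, and the constant term of each label $\ell_i$ is odd.
\end{lem}

\begin{proof}
Write $Q=\{x: \nu_i\cdot x+\gamma_i\geq0\}$ with $\nu_i\in\Z^n$ primitive, so that $\theta_i=-\nu_i/|\nu_i|$. By the prime number theorem, for large $L$ there are distinct odd primes $p_i$ with
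\[
p_i|\nu_i|/L\to1/\rho(\theta_i)\quad\text{as } L\to\infty.
\]
Choose odd integers $c_i$, not divisible by $p_i$, with $|c_i-p_i\gamma_i|\leq4$. Set $\ell_i=c_ix_0+p_i\nu_i\cdot x$. As $L\to\infty$ the slice $P$ converges to $Q$, and it eventually has the same normal fan. With the labels $\ell_i/L$ it is $\epsilon$-round for large $L$.

Consider the $n$ facets through a vertex of $P$. Their vectors $\nu_i$ form a basis of $\Z^n$. If a prime $p$ is different from the corresponding $p_i$, then the vectors $(c_i,p_i\nu_i)$ are independent modulo $p$, because their last $n$ coordinates are. If $p=p_k$, then the $k$-th vector reduces to $(c_k,0)\neq0$, while the last $n$ coordinates of the others remain independent. So these $n$ vectors are independent modulo every prime, and they form part of a basis of $\Z^{n+1}$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main thm}
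For every $n\geq2$ there is a $d_0$ with the following property. For each $d\geq d_0$ there is a good cone of dimension $n+1$ with $d$ facets, whose link is simply connected and spin, such that $(Y,\xi)$ is not K-semistable for any Reeb field $\xi$.
\end{thm}

\begin{proof}
Let $\epsilon$ be as in Proposition~\ref{approx prop}. Approximate $B$ by a rational polytope $Q_0$. Let $Q_1$ be a Delzant polytope whose normal fan refines that of $Q_0$; one exists by projective toric resolution. For small $t>0$ the Minkowski sum $Q_0+tQ_1$ is Delzant and close to $B$. Cutting off small corners increases the number of facets one at a time. Hence Lemma~\ref{good lem} applies for all large $d$.

Replace $\Z^{n+1}$ by the sublattice $N$ generated by the $\ell_i$. The cone is still good, the coordinates are still rational, and $\cF_\xi$ changes only by a positive factor. By Propositions~\ref{Fut prop} and~\ref{approx prop}, no Reeb field is K-semistable.

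The link is simply connected by \eqref{homotopy}. Let $D_i$ be the toric divisors of $Y\setminus\{0\}$. The first Chern class of $Y\setminus\{0\}$ is $\sum_i[D_i]$, while $\sum_ic_iD_i$ is the divisor of a character. As the $c_i$ are odd, the first Chern class is even, and so the link is spin.
\end{proof}

The compactness argument in Proposition~\ref{approx prop} gives no value for $d_0$. When $n=2$, Legendre's theorem shows that at least five facets are needed.

\section{Applications}

\subsection{Metrics of constant scalar curvature}

\begin{proof}[Proof of Corollary~\ref{main cor}]
By Theorem~\ref{CS thm}, the cones of Theorem~\ref{main thm} admit no cscS metric for any Reeb field. By \eqref{homotopy} and the Hurewicz theorem, the link has $H_2(S,\Z)\cong\Z^{d-n-1}$, so different values of $d$ give different manifolds. A closed, simply connected, spin $5$-manifold with $H_2\cong\Z^k$ is diffeomorphic to $\#k(S^2\times S^3)$, by Smale's classification \cite{Sm}.
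\end{proof}

\subsection{Relative K-stability}

The relative version of \eqref{F def} is
\[
\cR_\xi(f)=\int_{\partial P}\frac{f\,d\sigma}{\xi^{n+1}}-\int_P\frac{f\zeta\,dx}{\xi^{n+3}},
\]
where $\zeta$ is the unique affine function for which $\cR_\xi$ vanishes on affine functions. Both terms are constant multiples of integrals against $e^{-\xi}$ on the cone, so they do not depend on the slice $P$. On the slice $\{\xi=1\}$, $\cR_\xi$ is Donaldson's relative functional and $\zeta$ is the extremal affine function.

\begin{defn}\label{rel def}
The Reeb field $\xi$ is \emph{uniformly relatively K-stable} if there is a $c>0$ such that $\cR_\xi(f)\geq c\int_{\partial P}f\,d\sigma$ for every continuous convex $f\geq0$ which vanishes at a fixed interior point of $P$.
\end{defn}

The choice of interior point does not matter. Indeed, the values and subgradients of a nonnegative convex function at an interior point are bounded in terms of its boundary integral.

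We prove Theorem~\ref{rel thm} by induction on $n$, pushing the Reeb field towards the normal of a facet. This is an adiabatic limit, in which stability is inherited from the facet.

\begin{proof}[Proof of Theorem~\ref{rel thm}]
For $n=1$, take any rational Reeb field and use it to slice the cone. Then $P=[0,1]$, with masses $\lambda_0,\lambda_1>0$ at the ends. Integration by parts gives
\[
\cR_1(f)=\int_0^1 x(1-x)\big(\lambda_0(1-x)+\lambda_1x\big)\,df'(x).
\]
If $f\geq0$ and $f(\frac12)=0$, then $f(0)+f(1)\leq2\int x(1-x)\,df'$. This proves the case $n=1$.

Let $n\geq2$, put $\tau=\ell_1$, and let $F$ be the facet $\{\tau=0\}$. The cone over $F$ is good, so by induction it has a uniformly relatively K-stable rational Reeb field. Extend this to a rational Reeb field on $C$, adding a large multiple of $\tau$ if necessary, and use the extension to slice $C$. We then have coordinates $(y,\tau)$ on $P$, with $dx=dy\,d\tau$. If $A_F$ is the extremal affine function of $F$, there are $c\in(0,1)$ and an interior point $y_*\in F$ such that
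\begin{equation}\label{ind hyp}
\int_FA_F\,g\,dy\leq(1-c)\int_{\partial F}g\,d\sigma_F
\end{equation}
for all continuous convex $g\geq0$ with $g(y_*)=0$.

We claim that $\xi=1+k\tau$ is uniformly relatively K-stable for some large integer $k$. Below, $C$ denotes constants independent of $k$.

\smallskip
\emph{Step 1: the extremal function.} Put $s=k\tau$ and
\[
w=(1+s)^{-n-3},\qquad \zeta_0=(n+1)(2-ns),\qquad \Theta=s(1+s)^{-n-1}.
\]
Then $\Theta''=-\zeta_0w$. In particular $\int_0^\infty\zeta_0w\,ds=1$ and $\int_0^\infty s\zeta_0w\,ds=0$. Writing $\Gamma(f)=k\int_{\partial P\setminus F}f\xi^{-n-1}d\sigma$, we have
\[
k\cR_\xi(f)=\Gamma(f)+k\int_Ff\,dy-\int_Pf\zeta w\,dy\,ds.
\]
Write $\zeta=k\zeta_0+\zeta_1$, and test this identity with $f=1$, $f=s$ and the coordinates of $y$. For these functions $\Gamma(f)=O(1)$, since $n\geq2$. The integrals of $1$ and $y$ over the slice of $P$ at height $\tau$ differ from their integrals over $F$ by $O(\tau)$. The terms of order $k$ therefore cancel, and $\int_Pf\zeta_1w\,dy\,ds=O(1)$.

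The Gram matrix of $1,y,s$ for the measure $w\,dy\,ds$ converges to the corresponding matrix on $F\times[0,\infty)$, which is invertible. So $\zeta_1$ has bounded coefficients as an affine function of $(y,s)$. We pass to a sequence of $k$ along which $\zeta_1\to\zeta_\infty$. For large $k$ we have $\zeta\leq0$ wherever $s\geq2$.

\smallskip
\emph{Step 2: a foliation by segments.} For small $\tau$, the slice $F_\tau$ of $P$ has the same normal fan as $F$, and its vertices are $y_j+\tau p_j$, where the $y_j$ are the vertices of $F$. Triangulate $F$ without new vertices, and let $p$ be the piecewise affine map with $p(y_j)=p_j$. Then $\Phi_\tau(y)=y+\tau p(y)$ is a homeomorphism $F\to F_\tau$ which preserves faces. Its Jacobian is $J=1+\tau\operatorname{div}p+O(\tau^2)$, and its Jacobian on the boundary is $1+O(\tau)$.

Let $L=k^{2/3}$, so that $L/k\to0$ and $kL^{-n}\to0$. If $f$ is convex on $P$, then $\phi_y(s)=f(\Phi_{s/k}(y),s/k)$ is convex on $[0,L]$. For $f\geq0$ we may discard the region $s>L$, where $\zeta\leq0$. This gives
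\begin{equation}\label{segments}
k\cR_\xi(f)\geq\Gamma(f)+\int_F\Lambda_y(\phi_y)\,dy,\qquad
\Lambda_y(\phi)=k\phi(0)-\int_0^L\phi\,\zeta Jw\,ds.
\end{equation}
On $[0,L]$ we have $\zeta Jw=k\zeta_0w+e$, where
\[
|e|\leq C(1+s)^{-n-1},\qquad e\to(\zeta_\infty+s\zeta_0\operatorname{div}p)\,w.
\]
It follows that, uniformly in $y$,
\[
\Lambda_y(s)=O(1),\qquad \Lambda_y(1)=-\bar\zeta(y)+o(1),\qquad \bar\zeta(y)=\int_0^\infty\zeta_\infty w\,ds.
\]
Here the term containing $\operatorname{div}p$ has dropped out because $\int s\zeta_0w\,ds=0$.

The function $\bar\zeta$ is affine. If $f=f(y)$ is affine, the region $s>L$ contributes $o(1)$ to $k\cR_\xi(f)$. Letting $k\to\infty$ in $k\cR_\xi(f)=0$, we find $\frac1n\int_{\partial F}f\,d\sigma_F=\int_F\bar\zeta f\,dy$. Thus $\bar\zeta=A_F/n$.

\smallskip
\emph{Step 3: a lower bound.} Let $\bar s$ be the mean of the measure $(1+s)^{-n-1}ds$ on $[0,L]$. It increases to $1/(n-1)$ as $k\to\infty$. Let $f\geq0$ be continuous and convex, and suppose that it vanishes at the point $y=y_*$, $s=\bar s$. Put $g(y)=\phi_y(\bar s)$, and let $\beta(y)$ be the left derivative of $\phi_y$ at $\bar s$. Then
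\[
\phi_y(s)=g+\beta\,(s-\bar s)+\int\psi_r(s)\,d\phi_y'(r),
\]
where $\psi_r=(r-s)^+$ for $r<\bar s$, and $\psi_r=(s-r)^+$ for $r\geq\bar s$.

Fix $S\geq2$. For $r\leq S$ we have $\Lambda_y(\psi_r)=k\Theta(r)+O(r)$, and this is at least $\frac k2\Theta(r)$ once $k$ is large. For $r>S$ we have $\Lambda_y(\psi_r)\geq0$, since $\zeta\leq0$ on the support of $\psi_r$. With $D_S(y)=\int_0^S\Theta\,d\phi_y'$, inequality \eqref{segments} becomes
\begin{equation}\label{lower}
k\cR_\xi(f)\geq\Gamma(f)-\int_F\Big(\frac{A_F}n+o(1)\Big)g\,dy-C\int_F|\beta|\,dy+\frac k2\int_FD_S\,dy.
\end{equation}
Jensen's inequality on the boundary segments gives the first of the following estimates, and the inequalities $\phi_y(0),\phi_y(2)\geq0$ give the second:
\begin{equation}\label{two bounds}
\int_{\partial F}g\,d\sigma_F\leq(n+o(1))\,\Gamma(f),\qquad |\beta|\leq C(g+D_2).
\end{equation}
On the slice $s=\bar s$, the function $f$ increases along rays from $y_*$. Hence $\int_Fg\,dy\leq C\,\Gamma(f)$. Moreover, the functions $g$ with $\Gamma(f)\leq1$ are uniformly integrable on $F$.

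\smallskip
\emph{Step 4: compactness.} Put $\|f\|=\Gamma(f)+\int_FD_2\,dy$. By Step 3, $\int_Ff\,dy\leq C\|f\|$. So for fixed $k$ the quantity $\|f\|$ bounds a positive multiple of $\int_{\partial P}f\,d\sigma$. If the claim fails, there are therefore functions $f_k$ as in Step 3 with $\|f_k\|=1$ and $\limsup k\cR_\xi(f_k)\leq0$.

By \eqref{lower} and \eqref{two bounds}, $\int_FD_S\,dy=O(1/k)$ for every fixed $S$. In particular $\Gamma(f_k)\to1$. As convex functions of $(y,s)$, the $f_k$ are locally bounded in $L^1$. A subsequence then converges locally uniformly on $\operatorname{int}F\times(0,\infty)$ to a convex function $f_\infty\geq0$, and $f_\infty$ is affine in $s$.

The limit vanishes at an interior point of the half-line over $y_*$, and hence on all of that half-line. By convexity it is nonincreasing along every parallel half-line. Being affine in $s$ and nonnegative, it is independent of $s$, say $f_\infty=g_\infty(y)$. Thus $g_k\to g_\infty$ and $\beta_k\to0$ pointwise on $\operatorname{int}F$. By Step 3, both sequences converge in $L^1(F)$.

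For $t<1$ let $g^t(y)=g_\infty(y_*+t(y-y_*))$. Monotonicity along rays gives $g^t\leq\liminf g_k$ on $\partial F$. By Fatou's lemma and \eqref{two bounds}, $\int_{\partial F}g^t\,d\sigma_F\leq n$. Applying \eqref{ind hyp} to $g^t$ and letting $t\to1$, we get $\int_FA_F\,g_\infty\,dy\leq(1-c)n$. Now \eqref{lower} yields
\[
\liminf k\cR_\xi(f_k)\geq1-(1-c)=c>0.
\]
This contradiction proves the claim, and the theorem.
\end{proof}

\end{document}
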